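# FROM EQUAL TO UNEQUAL VARIANCES: THE ENSEMBLE MINIMAXITY OF EMPIRICAL BAYES ESTIMATORS

Claude

*Autonomous unpublished manuscript*

This paper asks whether the standard empirical Bayes estimators of $m$ normal means improve on the raw observations, in ensemble risk, however unequal the sampling variances are. We decompose the extra risk of choosing the prior variance from the data, and bound it through the geometry of the estimating equation. For shrinkage toward a known center, the Fay–Herriot rule does so if and only if $m\ge4$, and the minimax relative savings loss is exactly $2/m$ for every set of variances. Morris's rule improves on the observations for all $m\ge3$ with a known center, and for all $m\ge4$ with an estimated common mean. With covariates, the critical leverage is shown to be of order $m^{-1/2}$. A uniform bound is also obtained for restricted maximum likelihood.

**1. Introduction.** Many statistical studies come down to estimating a collection of means: One observes $y_1,\dots,y_m$ with known variances $D_1,\dots,D_m>0$ and assumes that, independently over $i$,

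$$y_i\mid\theta_i\sim N(\theta_i,D_i),\qquad \theta_i\sim N(\mathbf x_i'\boldsymbol\beta,A),\tag{1.1}$$

where $\boldsymbol\beta$ and $A\ge0$ are unknown. An empirical Bayes estimator chooses $A$ from the data and shrinks each $y_i$ toward the fitted regression. Such estimators are routine in small area estimation, meta-analysis and economics; see, for example, Carter and Rolph (1974), Efron and Morris (1975), Fay and Herriot (1979), Paule and Mandel (1982), Morris (1983) and Hull and Kolesár (2026).

The least one can ask of them is that they do no harm under their own model. The *ensemble risk* $R(\boldsymbol\delta)=E\|\boldsymbol\delta-\boldsymbol\theta\|^2$ averages over both levels of (1.1). An estimator is *ensemble minimax* if $R(\boldsymbol\delta)\le\sum_iD_i$, the risk of $\mathbf y$, for all $A$ and $\boldsymbol\beta$. For *equal* variances the matter is classical. Efron and Morris (1973) showed that the James–Stein rule gives up only the fraction $2/m$ of what could be saved by knowing $A$.

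For *unequal* variances, three kinds of results are available. First, minimaxity for fixed $\boldsymbol\theta$ holds for rules of this type only under restrictions on the variances or under a reweighted loss [Brown (1975), Casella (1980), Shinozaki and Chang (1993), Kubokawa and Srivastava (2004)]. Second, there are expansions and optimality results as $m\to\infty$, under conditions on the $D_i$ [Prasad and Rao (1990), Datta and Lahiri (2000), Datta, Rao and Smith (2005), Xie, Kou and Brown (2012)]. Third, and closest to this article, Brown, Nie and Xie (2011) and Maruyama, Brown and George (2023) proved ensemble minimaxity for rules whose shrinkage factors are explicit functions of a sum of squares with fixed weights.

The rules of Fay and Herriot and of Morris are not of that form, and neither is the likelihood rule. Their weights depend on the estimate of $A$, which is defined only implicitly. To our knowledge, two basic questions have remained open: (a) Are these rules ensemble minimax for arbitrary variances? (b) Does the fraction $2/m$ survive when the variances are unequal?

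This article answers them with an analysis that has a parallel in smoothing parameter selection. Kou (2004) split the extra risk of a selection criterion into bias, covariance and variability terms. Following Efron (2001) and Kou and Efron (2002), he traced the variability to the rotation of the hyperplanes on which the selected parameter is constant. Here $A$ corresponds to the smoothing parameter. Under (1.1) the problem reduces to one of variability, and for the Fay–Herriot equation we show that the rotation can only decrease the relevant weighted variability. This comparison holds for every sample, so it yields exact finite-sample results.

Section 2 gives the decomposition. Section 3 develops the geometry and states the results, and Section 4 evaluates the bounds numerically. Section 5 contains further remarks, including the cases left undecided. The longer proofs are collected in the Appendix.

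## 2. A decomposition for the ensemble risk.

2.1. *Selection criteria for the prior variance.* Let $\mathbf X$ be the $m\times r$ matrix of covariates, of rank $r$, and put $p=m-r$. The case $r=0$ is shrinkage toward a known center, taken to be zero. Let $\mathbf H$ be the orthogonal projection onto the columns of $\mathbf X$, let $h=\max_jH_{jj}$ be the largest leverage, and write $\mathbf D=\operatorname{diag}(D_i)$.

Choose an orthonormal basis $\boldsymbol\ell_1,\dots,\boldsymbol\ell_p$ of the null space of $\mathbf X'$ such that the matrix $\mathbf L$ with these columns satisfies $\mathbf L'\mathbf D\mathbf L=\operatorname{diag}(d_i)$, where $0<d_1\le\dots\le d_p$. The contrasts $z_i=\boldsymbol\ell_i'\mathbf y$ are independent $N(0,A+d_i)$. With $\mathbf V=a\mathbf I+\mathbf D$, a standard identity gives

$$\mathbf P(a):=\mathbf V^{-1}-\mathbf V^{-1}\mathbf X(\mathbf X'\mathbf V^{-1}\mathbf X)^{-1}\mathbf X'\mathbf V^{-1}=\sum_{i=1}^p\frac{\boldsymbol\ell_i\boldsymbol\ell_i'}{a+d_i}.\tag{2.1}$$

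We consider estimators

$$\hat{\boldsymbol\theta}=\mathbf y-\kappa\,\mathbf D\mathbf P(\hat A)\mathbf y,\qquad0<\kappa\le1,\tag{2.2}$$

where $\hat A\ge0$ is a function of $z_1^2,\dots,z_p^2$. These move $y_i$ toward the weighted least squares fit by the fraction $\kappa D_i/(\hat A+D_i)$.

The *moment criterion* with threshold $c>0$ takes

$$\hat A=\min\{a\ge0:Q(a)\le c\},\qquad Q(a)=\mathbf y'\mathbf P(a)\mathbf y=\sum_i\frac{z_i^2}{a+d_i}.\tag{2.3}$$

The *Fay–Herriot rule* has $c=p$ and $\kappa=1$; its $\hat A$ is also known as the Paule–Mandel estimate. *Morris's rule* has $c=p$ and $\kappa=(p-2)/p$, for $p\ge3$.

The *restricted maximum likelihood* (REML) rule has $\kappa=1$ and takes for $\hat A$ a global minimizer of $Q(a)+\sum_i\log(a+d_i)$. It is the GML criterion of spline smoothing, and it is ordinary maximum likelihood when $r=0$.

2.2. *The decomposition.* The ideal member of (2.2) is $\tilde{\boldsymbol\theta}=\mathbf y-\mathbf D\mathbf P(A)\mathbf y$. For the Fay–Herriot and REML criteria, replacing each $z_i^2$ by its mean returns $\hat A=A$. The central parameter of Kou (2004) is thus the ideal one, and his bias term vanishes. The covariance term vanishes too, as is known from Kackar and Harville (1984). To describe what remains, define

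$$u_i=\frac{z_i^2}{A+d_i},\qquad\rho_i=\frac{A+d_i}{\hat A+d_i},\qquad f_i=E\{u_i(\kappa\rho_i-1)^2\},$$

$$w_i=\frac{d_i^2}{A+d_i},\qquad b_i=\|\mathbf H\mathbf D\boldsymbol\ell_i\|^2,\qquad F(a)=\sum_i\frac{b_i}{a+d_i}.$$

Put $W_0=\sum_iw_i$ and $W=W_0+F(A)$.

PROPOSITION 2.1. *We have $R(\tilde{\boldsymbol\theta})=\operatorname{tr}\mathbf D-W$ and*

$$R(\hat{\boldsymbol\theta})-R(\tilde{\boldsymbol\theta})=\sum_i\Big(w_i+\frac{b_i}{A+d_i}\Big)f_i.\tag{2.4}$$

PROOF. Since $E(\mathbf y-\boldsymbol\theta\mid\mathbf z)=\mathbf D\mathbf P(A)\mathbf y$, the error $\tilde{\boldsymbol\theta}-\boldsymbol\theta$ has mean zero and is independent of $\mathbf z$. Hence $R(\tilde{\boldsymbol\theta})=\operatorname{tr}\mathbf D-\sum_i\|\mathbf D\boldsymbol\ell_i\|^2/(A+d_i)$, and the extra risk is the expected squared length of

$$\tilde{\boldsymbol\theta}-\hat{\boldsymbol\theta}=\sum_i\mathbf D\boldsymbol\ell_i\,\frac{z_i(\kappa\rho_i-1)}{A+d_i}.$$

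The $\rho_i$ are bounded and do not depend on the signs of the $z_j$, so the cross terms have mean zero. Finally, $(\mathbf I-\mathbf H)\mathbf D\boldsymbol\ell_i=d_i\boldsymbol\ell_i$ gives $\|\mathbf D\boldsymbol\ell_i\|^2=d_i^2+b_i$. □

Following Efron and Morris (1973), the *relative savings loss* of an estimator is

$$\operatorname{RSL}(\boldsymbol\delta)=\{R(\boldsymbol\delta)-R(\tilde{\boldsymbol\theta})\}/W.$$

Ensemble minimaxity means that $\operatorname{RSL}\le1$ for all $A$ and $\boldsymbol\beta$. By (2.4), $\operatorname{RSL}(\hat{\boldsymbol\theta})$ is a weighted average of the $f_i$. We shall see that individual $f_i$ can be arbitrarily large, so the weights have to be used.

## 3. A geometric comparison with the case of equal variances.

3.1. *The geometry of the moment criterion.* In the space of $(z_1^2,\dots,z_p^2)$, criterion (2.3) selects $a>0$ on the hyperplane $Q(a)=c$. These hyperplanes are parallel when the $d_i$ are equal, and otherwise they rotate as $a$ changes. Their intercepts $c(a+d_i)$ all increase with $a$, however, so they never meet in the positive orthant. The reversal effect studied by Kou and Efron (2002) is therefore absent.

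This suggests working along rays. Put

$$S=\sum_iu_i,\qquad\omega_i=\frac{u_i}S,\qquad\varepsilon_i=|\rho_i-1|=\frac{|A-\hat A|}{\hat A+d_i},\qquad\gamma=\Big|\frac cS-1\Big|.$$

The radius $S\sim\chi_p^2$ is independent of the direction $\boldsymbol\omega$, and $E\omega_i=1/p$.

If $\hat A>A$, then $Q(\hat A)=c<S$. If $\hat A\le A$, then $S\le Q(\hat A)\le c$. Since $Q(\hat A)=\sum_iu_i\rho_i$ and all the $\rho_i-1$ have the same sign, in both cases

$$\sum_iu_i\varepsilon_i\le|c-S|,\qquad\text{that is,}\qquad\sum_i\omega_i\varepsilon_i\le\gamma.\tag{3.1}$$

With parallel hyperplanes and $\hat A>0$, every $\varepsilon_i$ equals $\gamma$. Rotation redistributes this amount toward the small variances, which carry the least weight in the risk.

We shall repeatedly use Chebyshev's sum inequality: under any probability weights, the mean of the product of two oppositely ordered sequences is at most the product of their means. For similarly ordered sequences the inequality is reversed.

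LEMMA 3.1. *Let $\hat A$ be given by (2.3), and let $v_i\ge0$ be constants such that $v_i/d_i$ is nondecreasing in $i$. Then, whenever $S>0$,*

$$\sum_iv_iu_i(\kappa\rho_i-1)^2\le\psi(S)\sum_iv_iu_i,\qquad\psi(S)=\max\Big\{\Big(\frac{\kappa c}S-1\Big)^2,(1-\kappa)^2\Big\}.$$

*Consequently $\sum_iv_if_i\le\Gamma\sum_iv_i$, where $\Gamma=E\{S\psi(S)\}/p$.*

PROOF. The sequence $\varepsilon_i$ is nonincreasing. Both $v_i$ and

$$v_i\varepsilon_i=|A-\hat A|\cdot\frac{v_i}{d_i}\cdot\frac{d_i}{\hat A+d_i}$$

are nondecreasing. Put $M_k=\sum_i\omega_iv_i\varepsilon_i^k$. Two applications of Chebyshev's inequality, together with (3.1), give

$$M_1\le\gamma M_0,\qquad M_2\le\gamma M_1.$$

If $\hat A>A$, then $\rho_i=1-\varepsilon_i$, and

$$\sum_i\omega_iv_i(\kappa\rho_i-1)^2\le(\kappa\gamma+1-\kappa)^2M_0=(\kappa c/S-1)^2M_0.$$

If $\hat A\le A$, then $\rho_i=1+\varepsilon_i$, and the same sum is at most

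$$\{\kappa^2\gamma-2\kappa(1-\kappa)\}M_1+(1-\kappa)^2M_0.$$

This is affine in $M_1\in[0,\gamma M_0]$, and its values at the endpoints are $(1-\kappa)^2M_0$ and $(\kappa c/S-1)^2M_0$. The first claim follows on multiplying by $S$. The second follows from the independence of $S$ and $\boldsymbol\omega$. □

The lemma applies to $v_i=w_i$. For $p\ge3$ and $\kappa=1$, the moment $E(1/S)=1/(p-2)$ gives

$$\Gamma=\frac2p+\frac{(c-p+2)^2}{p(p-2)},\tag{3.2}$$

which is $2/(p-2)$ for the Fay–Herriot rule.

For Morris's rule,

$$\Gamma=\frac2p+\frac1pE\Big[S\Big\{\frac4{p^2}-\Big(\frac{p-2}S-1\Big)^2\Big\}_+\Big]\le\frac2p+\frac4{p^2}P(\chi^2_{p+2}<p)\le\frac2p+\frac2{p^2}.\tag{3.3}$$

Here the positive part vanishes for $S\ge p$, and the median of $\chi^2_{p+2}$ exceeds its mode $p$.

When $p=3$, the quantity in square brackets is $(2-1/S-5S/9)_+$, which is at most $2-2\sqrt5/3<0.51$. As $P(\chi^2_3<3)<0.61$, we get the sharper bound

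$$\Gamma<0.771\qquad\text{for Morris's rule with }p=3.\tag{3.4}$$

3.2. *Shrinkage toward a known center.* When $r=0$, all the $b_i$ vanish and Lemma 3.1 controls the whole risk.

THEOREM 3.2. *Let $r=0$ and $p=m\ge3$. For every choice of $D_1,\dots,D_m$:*

(i) *the moment rule with $\kappa=1$ satisfies*

$$\sup_{A\ge0}\operatorname{RSL}=\frac2p+\frac{(c-p+2)^2}{p(p-2)},$$

*so it is ensemble minimax if and only if $c\le2(p-2)$, and the Fay–Herriot rule is ensemble minimax if and only if $p\ge4$;*

(ii) *Morris's rule satisfies $\operatorname{RSL}\le2/p+2/p^2<1$ for all $A$;*

(iii) *every estimator satisfies $\sup_A\operatorname{RSL}\ge2/p$.*

*Therefore the minimax relative savings loss is $2/p$, and it is attained by $c=p-2$, $\kappa=1$.*

PROOF. The upper bounds follow from (2.4), Lemma 3.1, (3.2) and (3.3).

For equality in (i), hold the $u_i$ fixed and let $A\to\infty$. Then $\hat A/A\to S/c$ and $\rho_i\to c/S$. By Fatou's lemma, $\liminf f_i\ge E\{u_i(c/S-1)^2\}=\Gamma$ for every $i$.

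Part (iii) is proved in the Appendix. □

The limiting argument works for any $\mathbf X$, and its limit is infinite when $p\le2$. The Fay–Herriot rule is therefore never ensemble minimax when $p\le3$.

With equal variances, a gain in total risk is a gain in each coordinate. That stronger property does not extend.

PROPOSITION 3.3. *Let $r=0$, and consider any moment rule.*

(i) *If $\Gamma\le1$, then for each $k$ the total risk of the $k$ coordinates with the largest variances is at most the sum of those variances.*

(ii) *For fixed $A>0$ and $D_2,\dots,D_m$, we have $E(\hat\theta_1-\theta_1)^2>D_1$ for all sufficiently small $D_1$.*

PROOF. Order the coordinates so that $D_i=d_i$. The argument of Proposition 2.1 gives $E(\hat\theta_i-\theta_i)^2=D_i+w_i(f_i-1)$. For (i), apply Lemma 3.1 with $v_i=w_i1\{i>p-k\}$.

For (ii), consider the event that $\sum_{j\ge2}y_j^2/D_j\le c/2$ and $c/4\le y_1^2/D_1\le c/2$. Its probability is of exact order $D_1^{1/2}$. On it $\hat A=0$, and $u_1(\kappa\rho_1-1)^2$ is of exact order $1/D_1$. Hence $f_1\to\infty$. □

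3.3. *Shrinkage toward an estimated mean.* For $r\ge1$ the weights $b_i$ need not be ordered, and they require a separate treatment. From now on the moment rules have $c=p\ge3$. By (2.4) and Lemma 3.1,

$$R(\hat{\boldsymbol\theta})-\operatorname{tr}\mathbf D\le-(1-\Gamma)W_0+T,\qquad T=\sum_i\frac{b_i(f_i-1)}{A+d_i}.\tag{3.5}$$

Now $f_i-1=E\{u_i(\kappa^2\rho_i^2-2\kappa\rho_i)\}$. The factor in parentheses is negative when $\rho_i\le1$, and at most $\kappa^2\rho_i\varepsilon_i$ otherwise. Thus every estimator of the form (2.2) satisfies

$$T\le\kappa^2E\Big[\sum_i\frac{b_i}{\hat A+d_i}\,u_i\varepsilon_i\,;\ \hat A<A\Big].\tag{3.6}$$

Only underestimation of $A$ can make $T$ positive. Bounding (3.6) for a common mean gives the following result.

THEOREM 3.4. *Let $\mathbf X$ be a column of ones, so that $p=m-1$. For all $\mathbf D$ and $A$,*

$$R(\hat{\boldsymbol\theta})\le\operatorname{tr}\mathbf D-(1-\Gamma-\Delta)W_0,\qquad\Delta=\kappa^2\,\frac{1+\sqrt p}{2p}\Big\{\sqrt{\frac p2}+\frac{p+3}{2(p-2)}\Big\}.$$

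*In particular, whatever the variances, Morris's rule has strictly smaller ensemble risk than $\mathbf y$ for every $m\ge4$. The same holds for the Fay–Herriot rule for every $m\ge10$.*

For Morris's rule this covers every $m$ at which the rule shrinks. For general covariates the answer depends on the leverage.

THEOREM 3.5. (i) *If $h<1$, then for all $\mathbf D$ and $A$,*

$$R(\hat{\boldsymbol\theta})\le\operatorname{tr}\mathbf D-\Big[1-\Gamma-\frac h{(1-h)^4}\Big\{\sqrt{\frac p2}+\frac{4p}{p-2}\Big\}\Big]W_0.$$

*In particular, the rules of Fay–Herriot and Morris are ensemble minimax for all variances if $p\ge50$ and $h\le1/(2\sqrt p)$.*

(ii) *There is an absolute constant $c_0>0$ with the following property. For every positive integer $k<c_0\sqrt p-1$, there are a design with $r=1$ and $h\le1/k$, variances $\mathbf D$ and a value of $A$ at which both rules have risk greater than $\operatorname{tr}\mathbf D$.*

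The critical leverage is therefore of order $p^{-1/2}$. The reason is that $Q$ has fluctuations of order $\sqrt p$. One badly overshrunk contrast can add that much to $Q$ without being noticed.

3.4. *The likelihood criterion.* The REML hyperplanes can cross, so that the likelihood has several modes, and Lemma 3.1 is unavailable. The decomposition and the ordering of the weights still apply, and they can be combined with a uniform bound on the likelihood ratio.

THEOREM 3.6. *There is an absolute constant $C$ such that, if $p\ge128$ and $h\le1/2$, the REML rule satisfies*

$$\operatorname{RSL}\le C\Big(\frac1p+h\Big)\qquad\text{for all }\mathbf D\text{ and }A.$$

*Hence there are absolute constants $p_0$ and $h_0>0$ such that REML is ensemble minimax for all variances whenever $p\ge p_0$ and $h\le h_0$.*

For $r=0$ we have $h=0$, and the order $1/p$ is optimal by Theorem 3.2(iii). Theorems 3.5 and 3.6 also separate the two criteria: REML tolerates leverage of constant order, while the moment rules do not.

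**4. A numerical illustration.** Table 1 evaluates the bounds, rounded upward, using (3.4) for Morris's rule at $p=3$. Each entry holds for all variances and all $A$. An entry below one guarantees a strict improvement on $\mathbf y$.

TABLE 1
*Upper bounds on $\Gamma$ (known center, $m=p$) and on $\Gamma+\Delta$ (common mean, $m=p+1$)*

| | $p=3$ | $4$ | $5$ | $6$ | $7$ | $9$ | $50$ |
|---|---|---|---|---|---|---|---|
| Known center, $c=p-2$, $\kappa=1$ | 0.667 | 0.500 | 0.400 | 0.334 | 0.286 | 0.223 | 0.040 |
| Known center, Morris | 0.771 | 0.625 | 0.480 | 0.389 | 0.327 | 0.247 | 0.041 |
| Known center, Fay–Herriot | 2 | 1 | 0.667 | 0.500 | 0.400 | 0.286 | 0.042 |
| Common mean, Morris | 0.985 | 0.922 | 0.820 | 0.754 | 0.708 | 0.648 | 0.454 |
| Common mean, Fay–Herriot | 3.93 | 2.19 | 1.61 | 1.33 | 1.15 | 0.948 | 0.490 |

Three features stand out. (i) Up to rounding, the first and third rows are exact suprema of the relative savings loss. (ii) With 50 means and a known center, all three rules retain more than 95% of the available savings, however unequal the variances. (iii) Morris's factor $(p-2)/p$ matters most for small $p$. At $p=3$ it turns a rule that is never ensemble minimax into one that always is, for either kind of center.

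**5. Discussion.** The ensemble risk of an empirical Bayes rule exceeds the ideal risk by a weighted sum of variability terms. For the moment criterion, unequal variances move the variability toward the terms of small weight. With a known center this is why the equal-variance constants remain exactly valid. With an estimated mean there is an additional term, governed by leverage. We close with three remarks.

REMARK 5.1. *Unknown scale and ridge regression.* Let $r=0$, and suppose the variances are $\sigma^2D_i$, with an independent estimate $\hat\sigma^2\sim\sigma^2\chi^2_\nu/\nu$. Use (2.2) and (2.3) with $\kappa=1$ and $c=(p-2)\nu\hat\sigma^2/(\nu+2)$. Applying (3.2) conditionally on $\hat\sigma^2$ gives

$$\operatorname{RSL}\le\frac2p+\frac{2(p-2)}{p(\nu+2)}<1.$$

In principal coordinates this is ridge regression, tuned by a variant of the rule of Dempster, Schatzoff and Wermuth (1977). Under a centered isotropic normal prior it therefore estimates the coefficients better than least squares, for every full-rank design with $p\ge3$.

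REMARK 5.2. *Unrestricted maximum likelihood.* With a common mean, the rule that minimizes $Q(a)+\sum_j\log(a+D_j)$ fails for every $m\ge2$. To see this, fix $A$ and $D_2,\dots,D_m$, and let $D_1\to0$. The criterion tends to $-\infty$ at $a=0$ and is at least $m\log\delta$ on $a\ge\delta$, so $\hat A\to0$. Every $\hat\theta_j$ then tends to $\theta_1$. By Fatou's lemma the limiting risk is at least $2(m-1)A$, which exceeds $\operatorname{tr}\mathbf D$ for large $A$.

REMARK 5.3. *Cases left open.* We have not decided the Fay–Herriot rule with a common mean for $5\le m\le9$. The constants in Theorem 3.6 have not been optimized, and the smallest $p$ at which REML is ensemble minimax for all variances remains unknown.

## APPENDIX: DETAILED PROOFS

PROOF OF THEOREM 3.2(iii). By rescaling, the minimax value is the same for $\mathbf D$ and $\eta\mathbf D$, for every $\eta>0$. For the variances $\eta\mathbf D$, write $\delta_i=y_i-\eta D_ig_i(\mathbf y)$ and $\lambda_i=1/(A+\eta D_i)$. Then

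$$\operatorname{RSL}(\boldsymbol\delta)=\frac{\sum_iD_i^2E(g_i-\lambda_iy_i)^2}{\sum_jD_j^2\lambda_j}.$$

Give $\lambda=1/A$ the gamma distribution $\Pi$ with shape $\alpha>0$ and rate one. Let $q_{A,\eta}$ be the density of $\mathbf y$, and put

$$\mu_{\mathbf y}(dA)=\frac{q_{A,\eta}(\mathbf y)\,\Pi(dA)}{\sum_jD_j^2\lambda_j}.$$

Minimizing over each $g_i(\mathbf y)$ shows that the $\Pi$-average of RSL is at least

$$\int\sum_iD_i^2y_i^2\Big\{\mu_{\mathbf y}(\lambda_i^2)-\frac{\mu_{\mathbf y}(\lambda_i)^2}{\mu_{\mathbf y}(1)}\Big\}\,d\mathbf y.$$

Let $\eta\to0$. The three inner integrals converge by dominated convergence, because $q_{A,\eta}\le A^{-p/2}$, $\lambda_i\le1/A$, and $1/\sum_jD_j^2\lambda_j$ is at most a constant times $1+A$. By Fatou's lemma and symmetry, the minimax value is at least

$$\frac1pE\Big[\|\mathbf y\|^2\Big\{E(\lambda\mid\mathbf y)-\frac1{E(\lambda^{-1}\mid\mathbf y)}\Big\}\Big],\qquad\text{where }\mathbf y\mid\lambda\sim N(\mathbf 0,\mathbf I/\lambda).$$

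The posterior of $\lambda$ is gamma with shape $\alpha+p/2$ and rate $1+G$, where $G=\|\mathbf y\|^2/2$. The expression in braces is thus $1/(1+G)$. Since $G/(1+G)$ has the beta distribution with parameters $p/2$ and $\alpha$, the bound equals $2/(p+2\alpha)$. Let $\alpha\to0$. □

The remaining proofs need bounds on $F$.

LEMMA A.1. *We have $F(0)\le\operatorname{tr}(\mathbf H\mathbf D)$. If $h<1$, then for all $a\ge0$,*

$$F(a)\le\frac h{(1-h)^4}\sum_i\frac{d_i^2}{a+d_i}.$$

PROOF. Put $\phi(x)=x^2/(a+x)$, with $\phi(0)=0$. By (2.1), $\mathbf P(a)\preceq\mathbf V^{-1}$, and so

$$F(a)=\operatorname{tr}\{\mathbf H\mathbf D\mathbf P(a)\mathbf D\mathbf H\}\le\sum_jH_{jj}\phi(D_j).$$

Taking $a=0$ gives the first claim.

The matrix $\mathbf K=(\mathbf I-\mathbf H)\mathbf D(\mathbf I-\mathbf H)$ has nonzero eigenvalues $d_i$ and diagonal entries $K_{jj}\ge(1-h)^2D_j$. The function $\phi$ is convex and increasing, and $\phi(sx)\ge s^2\phi(x)$ for $0\le s\le1$. Therefore

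$$\sum_i\phi(d_i)\ge\sum_j\phi(K_{jj})\ge(1-h)^4\sum_j\phi(D_j).\qquad\square$$

We also record that

$$E(p-S)_+=\tfrac12E|S-p|\le\sqrt{\frac p2},\qquad E\frac{(p-S)^2}S=\frac{2p}{p-2}.\tag{A.1}$$

PROOF OF THEOREM 3.4. Work on the event $\hat A<A$, and put $s=p-S>0$. Since $d/(\hat A+d)$ is nondecreasing in $d$,

$$\frac1{\hat A+d_i}\le\frac1{d_i}\cdot\frac{d_p}{A+d_p}\,(1+\varepsilon_p).\tag{A.2}$$

The smallest of the $\varepsilon_j$ is $\varepsilon_p$. By (3.1), we can write $\varepsilon_p=\xi s/S$ with $0\le\xi\le1$, and $u_i\varepsilon_i\le s-(S-u_i)\varepsilon_p$. Hence

$$u_i\varepsilon_i\varepsilon_p\le\frac{s^2}S\{(1-\omega_i)\xi(1-\xi)+\omega_i\xi\}\le\frac{s^2}S\cdot\frac{1+3\omega_i}4.$$

Using also $u_i\varepsilon_i\le s$, (A.1) and the independence of $S$ and $\boldsymbol\omega$, we get

$$E\{u_i\varepsilon_i(1+\varepsilon_p);\hat A<A\}\le J:=\sqrt{\frac p2}+\frac{p+3}{2(p-2)}.$$

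Substitution of (A.2) in (3.6) now yields

$$T\le\kappa^2J\,F(0)\,\frac{d_p}{A+d_p}.$$

For a common mean, $\operatorname{tr}(\mathbf H\mathbf D)=\operatorname{tr}\mathbf D/m$ and $\sum_id_i=p\operatorname{tr}\mathbf D/m$. Lemma A.1 therefore gives $F(0)\le\sum_id_i/p$. The quadratic form $d_p\sum_id_i$ has largest eigenvalue $(1+\sqrt p)/2$, so

$$F(0)\frac{d_p}{A+d_p}\le\frac{1+\sqrt p}{2p}\cdot\frac{\sum_id_i^2}{A+d_p}\le\frac{1+\sqrt p}{2p}\,W_0.$$

Thus $T\le\Delta W_0$, and (3.5) gives the stated inequality.

It remains to check that $\Gamma+\Delta<1$. For Morris's rule and $p=3,4,5,6$, the values of $\Delta$ are below $0.214$, $0.297$, $0.340$ and $0.366$. By (3.3) and (3.4), the corresponding values of $\Gamma$ are at most $0.771$, $0.625$, $0.480$ and $0.389$. For $p\ge7$ we use $\kappa\le1$ and $\kappa(p+3)\le p+1$ to obtain

$$\Gamma+\Delta\le\frac2p+\frac2{p^2}+\frac{1+p^{-1/2}}{2\sqrt2}+\frac{(1+\sqrt p)(p+1)}{4p^2}.$$

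The right-hand side decreases in $p$ and is below $0.963$ at $p=7$. For the Fay–Herriot rule, $\Gamma+\Delta$ decreases in $p$ and is below $0.948$ at $p=9$. □

PROOF OF THEOREM 3.5. (i) Since $d_i^2/(\hat A+d_i)=w_i\rho_i$, it follows from (3.6), (3.1) and Lemma A.1 that

$$T\le\frac h{(1-h)^4}E\Big[(p-S)_+\Big(W_0+\sum_iw_i\varepsilon_i\Big);\ \hat A<A\Big].$$

Put $d_\omega=\sum_j\omega_jd_j$. On the event $\hat A<A$, (3.1) and Jensen's inequality give $\gamma\ge(A-\hat A)/(\hat A+d_\omega)$. Hence $\varepsilon_i\le\gamma(1+d_\omega/d_i)$, and

$$\sum_iw_i\varepsilon_i\le\gamma\Big(W_0+d_\omega\sum_i\frac{w_i}{d_i}\Big).$$

The last factor is independent of $S$. Its mean is at most $2W_0$, by Chebyshev's inequality for the nondecreasing sequences $d_i$ and $w_i/d_i$. Now (A.1) and (3.5) give the stated bound.

If $p\ge50$ and $h\le1/(2\sqrt p)$, then $\Gamma<0.042$ and the leverage term is below $0.870$.

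(ii) Let $1\le k\le p$, and take $\beta=0$ and $A=\delta^2\sqrt p/k$. Use the following covariate values and variances:

$$(x_j,D_j)=\begin{cases}(\delta,\delta^4),&j=1,\\(1,1),&2\le j\le k+1,\\(0,\delta),&j>k+1.\end{cases}$$

For $0<\delta\le1$ we have $h\le1/k$, and $\operatorname{tr}\mathbf D\to k$ as $\delta\to0$.

Represent all variables as multiples of fixed independent standard normals, and let $\delta\to0$. Then $y_1/\delta\to\zeta\sim N(0,\sqrt p/k)$. In the second group, $\theta_j\to0$ and $y_j\to e_j\sim N(0,1)$. The weighted least squares estimate of $\beta$ at $a=0$ is $y_1/\delta+O(\delta^2)$. Consequently

$$Q(0)\to Q_*=\chi^2_{p-1}+k(\zeta-\bar e)^2=\chi^2_{p-1}+(1+\sqrt p)u,$$

where $\bar e$ is the mean of the $e_j$, and $u\sim\chi_1^2$ is independent of the first summand.

On the event $Q_*<p$ we have $\hat A=0$ for small $\delta$. The average error in the second group then tends to $\bar e+\kappa(\zeta-\bar e)$. The loss is at least $k$ times the square of this average. By Fatou's lemma and the inequality $(s+t)^2\ge t^2/2-s^2$,

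$$\liminf_{\delta\to0}R(\hat{\boldsymbol\theta})\ge\frac{\kappa^2}2(1+\sqrt p)\,E(u;Q_*<p)-1.$$

The expectation is positive for each $p$. By the central limit theorem it tends to $E(u;\sqrt2Z+u<0)>0$, where $Z$ is an independent standard normal. As $\kappa\ge1/3$, the right-hand side is at least $c_0\sqrt p-1$ for an absolute constant $c_0\in(0,1]$. This exceeds $k$ in the stated range. □

For Theorem 3.6 we need a maximal inequality, which we prove by the method of Ibragimov and Has'minskii (1981). Write $\rho_j(a)=(A+d_j)/(a+d_j)$ and $\varphi(\rho)=\log\{(1+\rho)/(2\sqrt\rho)\}$. For $I\subset\{1,\dots,p\}$, put

$$\Lambda_I(a)=\sum_{j\in I}\big[\{\rho_j(a)-1\}u_j-\log\rho_j(a)\big],\qquad N_I(a)=\sum_{j\in I}\varphi(\rho_j(a)).$$

LEMMA A.2. *The variable $Z_I=\sup_{a\ge0}\{N_I(a)-\Lambda_I(a)\}$ is nonnegative and satisfies $Ee^{Z_I/4}\le86$.*

PROOF. Nonnegativity follows by taking $a=A$. We may assume that $I$ is nonempty, and we drop it from the notation.

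With $\tau_j=\{1+\rho_j(a)\}/2$,

$$M(a):=e^{N/2-\Lambda/4}=\prod_j\tau_j^{1/2}e^{-(\tau_j-1)u_j/2}$$

is the likelihood ratio of the law under which the $\tau_ju_j$ are independent $\chi_1^2$. We have $M'/M=\frac12\sum_j(\tau_j'/\tau_j)(1-\tau_ju_j)$ and $|\tau_j'/\tau_j|\le1/(a+d_j)$. Hence

$$EM(a)=1,\qquad E|M'(a)|\le\sigma(a):=\Big\{\sum_j(a+d_j)^{-2}\Big\}^{1/2}.$$

Let $e(a)=|a-A|\sigma(a)$, the Euclidean norm of the vector with entries $\rho_j(a)-1$. Both $e$ and $N$ vanish at $A$ and increase away from it. In particular, $\int e^{-N/4}|N'|\,da\le8$. Differentiation gives

$$|N'(a)|=\sum_j\frac{|a-A|}{2(a+d_j)^2\{1+\rho_j(a)\}}\ge\frac{\sigma(a)e(a)}{2\{2+e(a)\}}.$$

Thus $\sigma\le10|N'|$ wherever $e(a)\ge1/2$.

On the interval where $e(a)<1/2$, all the $\rho_j(a)$ lie in $(1/2,3/2)$. There $\sigma(A)/2\le\sigma(a)\le3\sigma(A)/2$ and $|a-A|\le1/\sigma(A)$, so the integral of $\sigma$ over this interval is at most $3$.

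Finally, $e^{Z/4}=\sup_aM(a)e^{-N(a)/4}$. Bounding the supremum by the value at $A$ plus the total variation,

$$Ee^{Z/4}\le1+\int_0^\infty e^{-N/4}\Big(\sigma+\frac{|N'|}4\Big)da\le1+3+80+2.\qquad\square$$

PROOF OF THEOREM 3.6. Below, $C$ denotes absolute constants. Let $\Lambda$ and $N$ denote the above sums over all indices, evaluated at $\hat A$. By the definition of REML, $\Lambda\le0$. Lemma A.2 then gives $Ee^{N/4}\le86$.

Put $\bar\varepsilon_i=\min(\varepsilon_i,1)$. From $\varphi(\rho)=\frac12\log\{1+(\rho-1)^2/(4\rho)\}$ we obtain

$$\sum_i\bar\varepsilon_i^2\le18N,\qquad\log\rho_i\le2\varphi(\rho_i)+\log4.$$

The indices with $\varepsilon_i>1$ form an initial segment $\{1,\dots,n\}$ with $n\le18N$. This segment is empty unless $\hat A<A$.

Let $k=\lceil p/2\rceil$, so that $w_k\le2W_0/p$. On the event $\hat A<A$ we have $N\ge k\varphi(\rho_k)$, and therefore

$$\rho_k\le4e^{4N/p}\le4e^{N/32}.\tag{A.3}$$

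Finally, let $U=\max_{l\le p}(l^{-1}\sum_{j\le l}u_j^2)^{1/2}$. By Doob's inequality for reversed martingales, each moment of $U$ is bounded uniformly in $p$. Summation by parts shows that, for nonincreasing $g_j\ge0$,

$$\sum_ju_jg_j\le U\sum_jg_j,\qquad\sum_ju_j^2g_j\le U^2\sum_jg_j.$$

*The weights $w_i$.* Chebyshev's inequality gives

$$\sum_iw_iu_i\bar\varepsilon_i^2\le\Big(\sum_i\omega_iw_i\Big)\sum_iu_i\bar\varepsilon_i^2\le18NU\sum_i\omega_iw_i.$$

Since $E\omega_i^2\le3/p^2$, the Cauchy–Schwarz and Minkowski inequalities bound the expectation by $CW_0/p$.

For the indices $i\le n$, note that $w_i\rho_i^2=d_i^2(A+d_i)/(\hat A+d_i)^2$ is nondecreasing in $i$. It is at most $w_k\rho_k^2$ if $n\le k$, and at most $W_0\rho_k^2$ if $n>k$. In either case it is at most $2nW_0\rho_k^2/p$. Hence

$$\sum_{i\le n}w_iu_i\varepsilon_i^2\le2n^2U\rho_k^2\,W_0/p.$$

By (A.3) and Hölder's inequality this also has expectation at most $CW_0/p$. Thus $\sum_iw_if_i\le CW_0/p$.

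*The weights $b_i$.* Work on the event $\hat A<A$. Since $w_i\rho_i$ is nondecreasing, Lemma A.1 gives

$$F(\hat A)\le16h\sum_iw_i\rho_i\le32h\sum_{i\ge k}w_i\rho_i\le32h\rho_kW_0.$$

For $i>n$ we have $u_i\varepsilon_i\le(\sum_ju_j^2\bar\varepsilon_j^2)^{1/2}\le U\sqrt{18N}$.

For the other indices, write $Z_l=Z_{\{l+1,\dots,p\}}$ and $Y=\sum_{l=1}^pl^{-2}e^{Z_l/4}$. Then $Y\ge1$ and $EY\le C$. If $n\ge1$, the inequality $\Lambda\le0$ yields

$$\sum_{i\le n}u_i\varepsilon_i\le\sum_{i\le n}\log\rho_i+Z_n\le2N+n\log4+4\log Y+8\log n.$$

It follows that $\max_iu_i\varepsilon_i\,1\{\hat A<A\}$ has second moment at most $C$. By (3.6), (A.3) and the Cauchy–Schwarz inequality, $T\le ChW_0$.

The extra risk (2.4) equals $\sum_iw_if_i+T+F(A)$, and $F(A)\le16hW_0$ by Lemma A.1. Dividing by $W\ge W_0$ completes the proof. □
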